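\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ctch}{\mathsf{catch}}
\newcommand{\tZ}{\mathsf{Z}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tY}{\mathsf{Y}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\tdo}{\mathsf{do}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\opt}{\mathrm{opt}}

\title{Almost-Sure Termination of Ground Probabilistic Term Rewriting Is Undecidable with Two Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{AST Is Undecidable with Two Normal Forms}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Termination of ground term rewrite systems is decidable in polynomial time. We show that almost-sure (innermost) termination of ground \emph{probabilistic} systems is undecidable, even if all symbols have arity at most one and there are only two ground normal forms. The same holds for positive, strong, and weak almost-sure termination. Our systems are recursive programs with no variables and one exception handler. Hence, qualitative termination of recursive Markov decision processes is undecidable for \emph{two} exits, whereas it is known to be in P for one exit. We also show that comparing the optimal expected reward with a rational number is undecidable for \emph{one} exit, as soon as rewards may be zero.
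\end{abstract}

\section{Introduction}

Termination of term rewrite systems (TRSs) is undecidable, but it becomes decidable for \emph{ground} rules \cite{HL78}, even in polynomial time \cite{Plaisted93}. So the recursive control flow of a program can be analyzed exactly once its data is finite.

For probabilistic TRSs (PTRSs) \cite{BG05,ADY20}, one asks for \emph{almost-sure termination} (AST), its innermost variant (iAST), or finite expected runtime (\emph{positive} or \emph{strong} AST). Kassing, Dollase, and Giesl \cite{KDG24} introduced \emph{annotated dependency pairs} (ADPs) to prove iAST automatically for programs with non-tail recursion. There are now related techniques for full rewriting \cite{KG25a,KG25b}, for expected runtime \cite{KSG25}, and for disproving termination \cite{KNSG26}. The ADP chain criterion is complete, i.e., passing to ADPs loses no information. This leaves the question of where the resulting \emph{method} can be complete. It cannot be for programs on unbounded data \cite{KKM19}. But can one at least analyze probabilistic control flow exactly?

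The closest earlier work concerns \emph{recursive Markov decision processes} (RMDPs), introduced by Etessami and Yannakakis in 2005 \cite{EY15}. These are recursive programs on finite data with probabilistic and non-deterministic choice. The possible results of a procedure are its \emph{exits}. For one exit, it is decidable in polynomial time whether the minimal or maximal termination probability is $1$ \cite{EY15}. For one exit and \emph{strictly positive} rewards, optimal expected rewards are computable in polynomial time, too \cite{EWY19}. For sufficiently many exits, several termination and reward problems are undecidable \cite{EY15,Hahn22}. These proofs simulate a probabilistic finite automaton and need one exit for each of its states. To our knowledge, two basic cases have remained open: termination with two exits (i.e., for procedures that return a Boolean), and expected rewards with one exit when some steps have reward zero.

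In this paper, we show that both cases are undecidable, for minimization and for maximization. This determines the exact number of exits at which termination of RMDPs becomes undecidable. It also shows that no effective collection of sound ADP processors is complete, even for ground PTRSs with two ground normal forms.

The difficulty is that with two exits, the call stack affects the optimal behavior of a procedure only through one real number. In our systems, a stack frame changes this number by an affine map of slope at most $1$, so digits that were stored cannot be shifted back. Moreover, the optimal cost is convex in this number, so an unwanted contribution cannot simply be subtracted. We overcome the first obstacle by a machine whose single register only shrinks, and the second by letting two lacunary series cancel each other.

Several of our ingredients are known. We encode counters by prime powers \cite{Minsky67,Conway87}, check tests in a side branch as in counter games (see, e.g., \cite{BJK10}), and penalize errors by a square as for probabilistic automata \cite{BMT77}. Summarizing a stack by the values of its exits appears in \cite{Hahn22}, and offsets are used to remove negative coefficients in \cite{Balaji19}. A critical branching process turns a threshold question into a termination question in \cite{EY09}.

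Sect.~\ref{sec:boolean} introduces our class of PTRSs and states the main theorems. In Sect.~\ref{sec:bellman} we show that their expected costs can solve certain functional equations. Sect.~\ref{sec:machines} encodes counter machines by such equations, and Sect.~\ref{sec:term} passes from costs to termination. We conclude in Sect.~\ref{sec:concl}. All proofs are in App.~\ref{app}.

\section{Boolean Probabilistic Term Rewriting}\label{sec:boolean}

A PTRS is a finite set of rules $\ell\to\{p_1:r_1,\ldots,p_k:r_k\}$, where the $p_j$ are positive rationals with sum $1$. We drop entries with probability $0$ and write $\ell\to r$ for $\ell\to\{1:r\}$. As in \cite{KDG24}, a \emph{rewrite sequence tree} (RST) is a possibly infinite tree of terms in which the children of each inner node are the outcomes of one rewrite step. An RST is \emph{maximal} if all its leaves are normal forms. So maximal RSTs correspond to deterministic, history-dependent strategies.

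Following the probabilities from the root of an RST yields a \emph{random path}. A PTRS is
\begin{itemize}
\item \emph{AST} (\emph{iAST}) if this path is almost surely finite for every (innermost) RST,
\item \emph{positively AST} (PAST) if its expected length is finite for every RST,
\item \emph{strongly AST} (SAST) if for each term $t$, its expected length is bounded over all RSTs with root $t$,
\item \emph{weakly AST} if each term is the root of some maximal RST whose random path is almost surely finite.
\end{itemize}

\begin{definition}[Boolean PTRS]
A PTRS is \emph{Boolean} if its signature consists of two constants $\ok,\err$ and of unary symbols, its set of left-hand sides is $\{f(\ok),f(\err)\mid f\text{ unary}\}$, and all terms on right-hand sides are ground. Several rules may have the same left-hand side.

A symbol $f$ \emph{propagates} if $f(\err)\to\err$ is the only rule for $f(\err)$. A Boolean PTRS is \emph{catch-free} if all unary symbols propagate. It is \emph{single-catch} if all of them propagate except for one symbol $\ctch$, whose rules are $\ctch(\ok)\to\ok$ and $\ctch(\err)\to\ok$.
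\end{definition}

The only ground normal forms are $\ok$ and $\err$. Every other ground term has exactly one redex, and terms with variables have none. Thus, all steps are innermost, and AST coincides with iAST. One can read $f_1(\ldots f_n(\ok))$ as the program ``$f_n;\ldots;f_1$'' and $\err$ as an exception.

Boolean PTRSs are pushdown Markov decision processes with two control states. They are also RMDPs with the two exits $\ok$ and $\err$: the procedure for a left-hand side chooses a rule, samples a term $f_1(\ldots f_n(v))$, and calls the procedure for $f_n(v)$, then the one for $f_{n-1}$ applied to the result, and so on.

\begin{theorem}[Undecidability of Termination]\label{thm:main}
For single-catch Boolean PTRSs, the following holds.
\begin{enumerate}
\item[(a)] AST and iAST are $\Pi^0_1$-hard.
\item[(b)] PAST and SAST are $\Sigma^0_1$-hard, even for systems that are known to be AST.
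\item[(c)] Weak AST is $\Pi^0_1$-hard.
\end{enumerate}
\end{theorem}

We derive this from a result on expected costs.

\begin{definition}[Costs]
A \emph{cost system} is a catch-free Boolean PTRS where every rule has a non-negative rational cost, which is $0$ for the rules $f(\err)\to\err$. For a unary symbol $f$ and $\lambda\geq0$, let $W^{\max}_f(\lambda)$ be the supremum of
\[
\E[\text{total cost of the random path}]+\lambda\cdot\Pr[\text{the path ends in }\ok]
\]
over all maximal RSTs with root $f(\ok)$, and let $W^{\min}_f(\lambda)$ be the infimum. A PTRS is \emph{tame} if for each term $t$, the second moment of the length of the random path is bounded over all RSTs with root $t$.
\end{definition}

Intuitively, $\lambda$ is the cost waiting on the stack, which is incurred only if no exception is raised. The optimal expected costs of $f(\ok)$ are $W^{\max}_f(0)$ and $W^{\min}_f(0)$. If one replaces $\err$ by an endless loop of cost $0$, then a cost system becomes a one-exit RMDP with non-negative rewards and the same expected costs.

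\begin{example}\label{ex:cost}
Consider $\tX(\ok)\to\err$ with cost $2$, $\tX(\ok)\to\{\frac12:\ok,\ \frac12:\hh(\tX(\ok))\}$ with cost $0$, and $\hh(\ok)\to\ok$ with cost $1$. Then $W=W^{\max}_{\tX}$ satisfies
\[
W(\lambda)=\max\{2,\ \tfrac12\lambda+\tfrac12W(\lambda+1)\},
\]
and $W(\lambda)=\max\{2,\lambda+1\}$. So the best rule depends on the stack.
\end{example}

\begin{theorem}[Undecidability of Expected Costs]\label{thm:cost}
Given a tame cost system, a symbol $f$, and a rational $\tau>0$, each of the following four questions is undecidable:
\[
W^{\max}_f(0)>\tau,\qquad W^{\max}_f(0)\geq\tau,\qquad W^{\min}_f(0)<\tau,\qquad W^{\min}_f(0)\leq\tau.
\]
\end{theorem}

\section{Bellman Systems}\label{sec:bellman}

Instead of writing rules, we program with equations like the one in Ex.~\ref{ex:cost}.

\begin{definition}[Bellman System]
A \emph{Bellman system} has finitely many unknowns $X$, which stand for functions $[0,\infty)\to\mathbb{R}$. Each unknown has a \emph{level} $\lev(X)\in\{1,2,\ldots\}$ and one equation. This equation defines $X(\lambda)$ as the maximum of a finite non-empty set of \emph{alternatives}
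\begin{equation}\label{eq:alt}
c+d\lambda+\textstyle\sum_{i=1}^k p_i\,Y_i(a_i\lambda+b_i).
\end{equation}
Here, all coefficients are rational, $p_i\geq0$, $0\leq a_i\leq1$, and $b_i\geq0$. The $Y_i$ are unknowns with $\lev(Y_i)\leq\lev(X)$, and the weights $p_i$ of those with $\lev(Y_i)=\lev(X)$ add up to at most $\frac12$. A \emph{solution} assigns to each unknown a function with $|X(\lambda)|=O(1+\lambda)$, uniformly on $[0,\infty)$, such that all equations hold.
\end{definition}

The coefficients $c$ and $d$ may be negative, and unknowns of lower level may have large weights. Nevertheless, every Bellman system can be implemented by rules.

\begin{theorem}[Realization]\label{thm:real}
Every Bellman system has exactly one solution. Given the system, an unknown $S$, a rational $\sigma$, and $\opt\in\{\max,\min\}$, one can compute a tame cost system with a symbol $\tS$ and rationals $\tau,\eta>0$ such that
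\[
W^{\opt}_{\tS}(0)-\tau=
\begin{cases}
\eta\,(S(0)-\sigma)&\text{if }\opt=\max,\\
\eta\,(\sigma-S(0))&\text{if }\opt=\min.
\end{cases}
\]
Moreover, some maximal RST attains $W^{\opt}_{\tS}(0)$.
\end{theorem}

\section{Encoding Counter Machines}\label{sec:machines}

We now use the argument $\lambda$ as the register of a machine. Sect.~\ref{sec:audit} shows how to enforce correct steps, and Sect.~\ref{sec:fuel} shows how to provide large initial values.

\subsection{Auditing a Register}\label{sec:audit}

For $P\subseteq\{2,3,5\}$, let $\langle P\rangle$ be the set of positive integers whose prime factors all lie in $P$. So $\langle\emptyset\rangle=\{1\}$. We fix $D=40$ and $q=1/(64D^4)$.

\begin{definition}[Shrinking Machine]
A \emph{shrinking machine} is a finite directed multigraph with an initial state $\mathit{init}$ and at most one final state $\mathit{fin}$. A state has outgoing edges iff it is not final. Each edge has a label $(r,P)$, where $P\subseteq\{2,3,5\}$ and $r\in(0,1]$ is a fraction whose numerator and denominator are at most $D$.

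For a positive integer $n$ and a path from $\mathit{init}$ labeled $(r_1,P_1),(r_2,P_2),\ldots$, let $x_i=n\,r_1\cdots r_i$. The $i$-th edge is \emph{legal} if $x_i\in\langle P_i\rangle$. The path is a \emph{run from $n$} if all its edges are legal. A run is \emph{accepting} if it reaches $\mathit{fin}$ after $t$ edges and $x_t=1$.
\end{definition}

A Bellman system cannot forbid illegal edges, but it can make them unprofitable. We use unknowns $A_P$ of level $1$ and, for each state $s$, an unknown $M_s$ of level $2$:
\begin{align}
A_P(\lambda)&=\max\bigl(\{3-2\lambda\}\cup\{p^{-2}A_P(\lambda/p)\mid p\in P\}\bigr),\label{eq:A}\\
M_s(\lambda)&=\max_{s\xrightarrow{(r,P)}s'}\ r^2\bigl(q\,M_{s'}(r\lambda)+(1-q)\,A_P(r\lambda)\bigr)\quad\text{for }s\neq\mathit{fin},\label{eq:M}\\
M_{\mathit{fin}}(\lambda)&=4-2\lambda.\label{eq:fin}
\end{align}
So after each edge, the machine continues with weight $q$ and is \emph{audited} with weight $1-q$. An audit divides the register by primes from $P$ and then stops at some value $y$. After multiplication by $\lambda^2$, its payoff is
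\begin{equation}\label{eq:phi}
\varphi(y)=3y^2-2y^3=1-(y-1)^2(2y+1),
\end{equation}
which reaches its maximum on $[0,\infty)$ only at $y=1$. The final state pays a bonus. Since $q$ is small, this bonus never makes up for a failed audit.

\begin{lemma}[Audit Lemma]\label{lem:audit}
For a positive integer $n$, let $\val(n)=n^2M_{\mathit{init}}(n)$.
\begin{enumerate}
\item[(a)] We have $\val(n)>1$ iff there is an accepting run from $n$.
\item[(b)] If there is an infinite run from $n$, then $\val(n)\geq1$.
\item[(c)] If there is no final state and no infinite run from $n$, then $\val(n)<1$.
\end{enumerate}
\end{lemma}

Let $\C$ be a deterministic two-counter machine. Each of its instructions increments a counter, or tests a counter for zero and decrements it otherwise, or is the instruction $\mathit{halt}$. Whether $\C$ halts when started with empty counters is $\Sigma^0_1$-complete \cite{Minsky67}. We store the counter values $i,j$ as $2^k3^i5^j$. The exponent $k$ is \emph{fuel}. Every step consumes three units of it, so the register shrinks even when a counter grows.

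\begin{definition}[$\M^-$ and $\M^+$]
Let $\Pi=\{2,3,5\}$. The states of $\M^-$ are $\mathit{init}$, $\mathit{idle}$, and the instructions of $\C$. Its edges are as follows.
\begin{itemize}
\item An edge $(1,\{2\})$ leads from $\mathit{init}$ to the first instruction.
\item For the counter with prime $p\in\{3,5\}$, an increment is an edge $(\frac p8,\Pi)$, a decrement is an edge $(\frac1{8p},\Pi)$, and the zero branch of a test is an edge $(\frac18,\Pi\setminus\{p\})$. These edges lead to the respective next instruction.
\item From every instruction, including $\mathit{halt}$, three edges $(r,\{3,5\})$ with $r\in\{1,\frac12,\frac14\}$ lead to $\mathit{idle}$. The state $\mathit{idle}$ has a loop $(1,\{3,5\})$.
\end{itemize}
The machine $\M^+$ additionally has loops $(\frac1p,\Pi)$ at $\mathit{halt}$ for all $p\in\Pi$, a final state $\mathit{fin}$, and an edge $(1,\emptyset)$ from $\mathit{halt}$ to $\mathit{fin}$. We write $\val^-$ and $\val^+$ for the corresponding functions from Lemma~\ref{lem:audit}.
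\end{definition}

\begin{lemma}[Simulation Lemma]\label{lem:sim}
If $n$ is not a power of $2$, then $\val^\pm(n)\leq1$. For all $k\geq0$ we have $\val^-(2^k)\leq1\leq\val^+(2^k)$. If $\C$ does not halt, then both inequalities are equalities for all $k$. If $\C$ halts, then both are strict for some $k$.
\end{lemma}

\subsection{Supplying the Fuel}\label{sec:fuel}

It remains to inspect all $2^k$ at once. The argument can only grow by additions, so we use a weighted sum over \emph{all} positive integers. We do not know the exact value of $\val(n)$ when $n$ is not a power of $2$. Therefore, we hide it under a piecewise linear function $K$. Let $x_+=\max\{0,x\}$. We extend \eqref{eq:A}--\eqref{eq:fin} by the following equations, where $K$ and $G$ have level $1$, $F$ has level $3$, and $S$ has level $4$.
\begin{align}
K(\lambda)&=(1-\lambda)_++\tfrac14K(\tfrac\lambda2)\label{eq:K}\\
G(\lambda)&=(2-\lambda)_++\tfrac14G(\tfrac\lambda2)+\tfrac14G(\tfrac{\lambda+1}2)\label{eq:G}\\
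F(\lambda)&=\max\bigl\{3K(\lambda+1),\ K(\lambda)+K(\lambda+2)+\tfrac4{21}M_{\mathit{init}}(\lambda+1)\bigr\}\label{eq:F}\\
S(\lambda)&=F(\lambda)+\tfrac12G(\lambda+1)+\tfrac12S(\lambda+1)\label{eq:S}
\end{align}
Each of \eqref{eq:K} and \eqref{eq:G} abbreviates a maximum of two alternatives. So \eqref{eq:A}--\eqref{eq:fin} and \eqref{eq:K}--\eqref{eq:S} form a Bellman system.

The function $K$ interpolates $\frac4{21}\lambda^{-2}$ linearly between the powers of $2$. As a result, $F(n-1)$ depends on the machine only if $n$ is such a power. The price is that summing $F$ produces a positive multiple of the lacunary series
\[
\theta=\textstyle\sum_{k\geq0}8^{-k}\,2^{-2^k},
\]
whereas we need a rational threshold. This is the purpose of $G$. Although $G$ is non-negative and convex, its sum contains $\theta$ with a \emph{negative} coefficient, and the two contributions cancel.

\begin{theorem}[Threshold Theorem]\label{thm:threshold}
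Let $\sigma^-$ and $\sigma^+$ be the values of $S(0)$ for $\M^-$ and $\M^+$. If $\C$ does not halt, then $\sigma^-=\frac{23}7=\sigma^+$. If $\C$ halts, then $\sigma^-<\frac{23}7<\sigma^+$.
\end{theorem}

Together with Thm.~\ref{thm:real}, this yields Thm.~\ref{thm:cost}.

\section{From Costs to Termination}\label{sec:term}

To obtain a termination problem, we let the system pay its costs by calling itself. The handler ensures that such a call does not affect its caller.

\begin{definition}[Recursive Closure]\label{def:closure}
Let $\R_0$ be a cost system with a symbol $\tS$, and let $\tau>0$ be rational. Its \emph{recursive closure} $\R$ is the following single-catch Boolean PTRS. We add $\ctch$ and a propagating symbol $\tZ$ with the rule
\begin{equation}\label{eq:Z}
\tZ(\ok)\to\{\tfrac12:\ok,\ \tfrac12:\ctch(\tS(\ok))\}.
\end{equation}
For each rule $\alpha$ of $\R_0$ of the form $f(\ok)\to\mu$ with cost $c$, write $2c/\tau=n+p$ with $n\in\mathbb{N}$ and $0\leq p<1$. We add a propagating symbol $\tdo_\alpha$ and replace $\alpha$ by
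\begin{equation}\label{eq:pay}
f(\ok)\to\{1-p:\tdo_\alpha(\tZ^n(\ok)),\ p:\tdo_\alpha(\tZ^{n+1}(\ok))\},\qquad\tdo_\alpha(\ok)\to\mu.
\end{equation}
\end{definition}

The calls of $\tZ$ form a controlled branching process. It is critical when the expected cost of $\tS(\ok)$ is $\tau$.

\begin{theorem}[Criticality Criterion]\label{thm:crit}
Let $\R_0$ be tame and let $\R$ be as in Def.~\ref{def:closure}.
\begin{enumerate}
\item[(a)] Assume that $W^{\max}_{\tS}(0)$ is attained. Then $\R$ is AST iff $W^{\max}_{\tS}(0)\leq\tau$. Moreover, $\R$ is PAST iff it is SAST iff $W^{\max}_{\tS}(0)<\tau$. If one of these properties fails, then it already fails for the start term $\tZ(\ok)$.
\item[(b)] Assume that $W^{\min}_{\tS}(0)$ is attained. If $W^{\min}_{\tS}(0)\leq\tau$, then $\R$ is weakly AST. Otherwise, there is an $x<1$ such that every RST with root $\tZ(\ok)$ reaches a normal form with probability at most $x$.
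\end{enumerate}
\end{theorem}

Thm.~\ref{thm:main} follows by combining Thms.~\ref{thm:real}, \ref{thm:threshold}, and \ref{thm:crit}. We record two consequences.

\begin{corollary}[RMDPs]\label{cor:rmdp}
For two-exit RMDPs, it is undecidable whether the minimal termination probability is $1$, and also whether the maximal one is $1$. For one-exit RMDPs with non-negative rewards, comparing the minimal or maximal expected total reward with a given rational is undecidable.
\end{corollary}

\begin{corollary}[No Complete Automation]\label{cor:adp}
For every sound proof system for iAST with a recursively enumerable set of theorems, there is a single-catch Boolean PTRS that is iAST but has no proof. In particular, this applies to the ADP framework of \cite{KDG24} with any recursively enumerable collection of sound computable processors. The analogous statement holds for disproving PAST.
\end{corollary}

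\section{Conclusion}\label{sec:concl}

We showed that one bit of return value makes AST, PAST, SAST, and weak AST undecidable for recursive programs with probabilistic and non-deterministic choice. Each feature of our PTRSs is needed, since AST becomes decidable if any one of them is removed:
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
Restriction of single-catch Boolean PTRSs & AST\\
\hline
only trivial probabilities & in P \cite{Plaisted93}\\
only one rule per left-hand side & in PSPACE \cite{EKM04,EY09}\\
only one constant & in P \cite{EY15}\\
no $\ctch$ & in P \cite{BBFK08}\\
none & undecidable (Thm.~\ref{thm:main})\\
\hline
\end{tabular}
\end{center}
In the catch-free case, AST asks whether every strategy almost surely reaches $\err$ or the empty stack. This is an instance of the qualitative reachability problem of \cite{BBFK08}. By Thm.~\ref{thm:cost}, however, exact bounds on expected costs are undecidable even in this case.

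\appendix
\section{Proofs}\label{app}

We use three standard facts \cite{Williams91,BG05}. A non-negative supermartingale converges almost surely. If a non-negative function on terms decreases by at least $1$ in expectation in every step, then its initial value bounds the expected number of steps. Finally, a Galton--Watson tree in which a node is childless with positive probability is almost surely finite iff the mean number of children is at most $1$.

\subsubsection*{Proof of Thm.~\ref{thm:real} (Realization).}
We normalize the coefficients, show uniqueness, and then construct the rules.

\medskip\noindent\underline{1. Normalization.}
Let $\kappa=1$ if $\opt=\max$, and $\kappa=-1$ otherwise. For a rational $\varepsilon>0$, replace each unknown $X$ by $\kappa\,\varepsilon^{\lev(X)}X$. The equations now use $\opt$ instead of $\max$. In an alternative \eqref{eq:alt} for $X$, the numbers $c,d$ are multiplied by $\kappa\,\varepsilon^{\lev(X)}$, and $p_i$ is multiplied by $\varepsilon^{\lev(X)-\lev(Y_i)}$. We choose $\varepsilon$ so small that all resulting alternatives satisfy
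\[
\textstyle\sum_ip_i\leq\frac34\qquad\text{and}\qquad|d|\leq\frac1{32}.
\]
Next, we add $B+\lambda/8$ to every unknown, for a rational $B$. This leaves $p_i,a_i,b_i$ unchanged and replaces $c,d$ by
\[
\textstyle c'=c+B\,(1-\sum_ip_i)-\frac18\sum_ip_ib_i,\qquad d'=d+\frac18\,(1-\sum_ip_ia_i).
\]
Thus, $0\leq d'\leq\frac14$. Let $\eta=\varepsilon^{\lev(S)}$ and $\tau=B+\kappa\eta\sigma$. We choose $B$ so large that $\tau>0$ and all $c'\geq0$. The map
\begin{equation}\label{eq:bij}
X(\lambda)\ \longmapsto\ \kappa\,\varepsilon^{\lev(X)}X(\lambda)+B+\lambda/8
\end{equation}
is a bijection between the solutions of the original and of the normalized system.

\medskip\noindent\underline{2. Uniqueness.}
Take two solutions of the normalized system. Let $\Delta(L)$ be the supremum of their absolute difference over all unknowns and all $\lambda\leq L$. Let $b$ bound all $b_i$. Since $a_i\leq1$, the equations give $\Delta(L)\leq\frac34\Delta(L+b)$. Hence $\Delta(L)\leq(\frac34)^n\Delta(L+nb)$ for all $n$. As $\Delta$ grows at most linearly, we get $\Delta=0$.

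\medskip\noindent\underline{3. The rules.}
For each unknown $X$ we take a propagating symbol $\tX$. For each normalized alternative of $X$, we take fresh propagating symbols $\hh_1,\ldots,\hh_k$ and the rules
\begin{align*}
\tX(\ok)&\to\{d':\ok,\ p_1:\hh_1(\tY_1(\ok)),\ \ldots,\ p_k:\hh_k(\tY_k(\ok)),\ e:\err\}&&\text{with cost }c',\\
\hh_i(\ok)&\to\{a_i:\ok,\ 1-a_i:\err\}&&\text{with cost }b_i.
\end{align*}
Here, $e=1-d'-\sum_ip_i\geq0$.

Whichever rules are chosen, an evaluation of $\tX(\ok)$ makes at least $n$ nested calls with probability at most $(\frac34)^n$. With exactly $n$ nested calls it takes $2n+1$ steps. An arbitrary ground term is evaluated symbol by symbol, from the inside out. So the system is tame, and the functions $W^{\opt}_{\tX}$ grow at most linearly.

The term $\hh_i(\tY_i(\ok))$ is evaluated by normalizing $\tY_i(\ok)$ and then performing one forced step. If $\tY_i(\ok)$ yields $\ok$, then this step contributes $b_i+a_i\lambda$ to the objective, and otherwise it contributes $0$. So the optimum for this term is $W^{\opt}_{\tY_i}(a_i\lambda+b_i)$. The subtrees below the root of an RST can be chosen independently. Therefore, the functions $W^{\opt}_{\tX}$ solve the normalized system. This proves existence, and \eqref{eq:bij} gives $W^{\opt}_{\tS}(0)-\tau=\kappa\eta\,(S(0)-\sigma)$.

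\medskip\noindent\underline{4. Attainment.}
For $\tX(\ok)$ and a parameter $\lambda$, apply a rule whose alternative is optimal at $\lambda$. In the $i$-th branch, continue in the same way with $\tY_i(\ok)$ and the parameter $a_i\lambda+b_i$. Let $\delta_X(\lambda)$ be the difference between the objective of the resulting RST and $W^{\opt}_{\tX}(\lambda)$. Then $\delta_X(\lambda)=\sum_ip_i\,\delta_{Y_i}(a_i\lambda+b_i)$ for the chosen alternative, and $\delta_X$ grows at most linearly. As in Step~2, this implies $\delta_X=0$.\qed

\subsubsection*{Proof of Lemma~\ref{lem:audit} (Audit Lemma).}
We first solve the equations and then estimate a single audit.

\medskip\noindent\underline{1. The solution.}
The function $\sup_{w\in\langle P\rangle}w^{-2}(3-2\lambda/w)$ satisfies \eqref{eq:A}, and its absolute value is at most $3+2\lambda$. By uniqueness it equals $A_P(\lambda)$.

Call a path of the machine \emph{maximal} if it is infinite or ends in $\mathit{fin}$. Its edges need not be legal. For a maximal path of length $t\leq\infty$ with labels $(r_i,P_i)$, let $\rho_i=r_1\cdots r_i$ and consider
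\[
\textstyle\sum_{i=1}^tq^{i-1}(1-q)\,\rho_i^2A_{P_i}(\rho_i\lambda)\ +\ q^t\rho_t^2\,(4-2\rho_t\lambda).
\]
Here and below, the last summand is omitted if $t=\infty$. The supremum of this expression over all maximal paths from $s$ has absolute value at most $4+2\lambda$. By splitting off the first edge, one sees that these suprema satisfy \eqref{eq:M} and \eqref{eq:fin}. So they equal $M_s(\lambda)$.

Let $\psi(x)=4x^2-2x^3$. The weights $q^{i-1}(1-q)$ and $q^t$ add up to $1$. Hence, $\val(n)$ is the supremum, over all maximal paths from $\mathit{init}$, of the \emph{score}
\begin{equation}\label{eq:score}
\textstyle1-\sum_{i=1}^tq^{i-1}(1-q)\,\beta_i+q^t\,(\psi(x_t)-1),
\end{equation}
where $\beta_i=1-\sup_{w\in\langle P_i\rangle}\varphi(x_i/w)$. Note that $\psi(1)=2$, that $\psi\leq3$ on $[0,\infty)$, and that $\psi\leq0$ on $[2,\infty)$.

\medskip\noindent\underline{2. A single audit.}
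By \eqref{eq:phi} we always have $\beta_i\geq0$, and $\beta_i=0$ if the $i$-th edge is legal. Now let the $i$-th edge be the \emph{first} illegal one. Then $x_{i-1}$ is a positive integer, so $x_i=u/u'$ for positive integers $u\leq Dx_{i-1}$ and $u'$. For $w\in\langle P_i\rangle$, the number $y=u/(u'w)$ differs from $1$. If $u'w\geq2u$, then $|y-1|\geq\frac12$. Otherwise, $|y-1|\geq1/(u'w)\geq1/(2u)$. In both cases \eqref{eq:phi} yields $\varphi(y)\leq1-1/(4u^2)$. Thus,
\begin{equation}\label{eq:penalty}
\beta_i\geq\frac1{4D^2x_{i-1}^2}.
\end{equation}

\noindent\underline{3. Claim (a).}
An accepting run has the score $1+q^t>1$. Conversely, assume that there is no accepting run. We show that every score is at most $1$. This is clear if $t=\infty$ or $x_t\geq2$. So let $t<\infty$ and $x_t<2$. If the path were a run, then $x_t$ would be the integer $1$ and the run would be accepting. Hence, there is a first illegal edge, say the $i$-th. Let $j=t-i+1\geq1$. Every multiplier is at least $1/D$, so $x_{i-1}\leq D^jx_t<2D^j$. By \eqref{eq:penalty} and $1-q\geq\frac12$, the sum in \eqref{eq:score} is at least
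\[
\frac{q^{i-1}}{32D^{2j+2}}\ \geq\ \frac{2\,q^{i-1}}{(64D^4)^j}\ =\ 2q^t\ \geq\ q^t\,(\psi(x_t)-1).
\]
So the score is at most $1$.

\medskip\noindent\underline{4. Claims (b) and (c).}
An infinite run has the score $1$, which proves (b). In (c), all maximal paths are infinite, and by K\"onig's lemma the runs from $n$ have length at most some $L$. So the first illegal edge of any maximal path has an index $i\leq L+1$. As $x_{i-1}\leq n$, \eqref{eq:penalty} bounds every score by $1-q^L(1-q)/(4D^2n^2)<1$.\qed

\subsubsection*{Proof of Lemma~\ref{lem:sim} (Simulation Lemma).}
If $n$ is not a power of $2$, then the only edge from $\mathit{init}$ is illegal. So $\val^\pm(n)\leq1$ by Lemma~\ref{lem:audit}(a). Since $\M^-$ has no final state, we also have $\val^-(2^k)\leq1$ for all $k$.

Suppose that a run is at an instruction of $\C$ with the register $2^h3^i5^j$. If $h\leq2$, then one of the edges to $\mathit{idle}$ is legal, and the run can be continued forever. If $h\geq3$, then no edge to $\mathit{idle}$ is legal. In this case, an instruction other than $\mathit{halt}$ has exactly one legal edge, which performs the step of $\C$ on the counters $i,j$ and decreases $h$ by $3$. At $\mathit{halt}$ with $h\geq3$, the machine $\M^-$ has no legal edge, whereas $\M^+$ can divide the register down to $1$ and accept.

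So from every $2^k$, the machine $\M^+$ has an infinite or an accepting run, and thus $\val^+(2^k)\geq1$. If $\C$ does not halt, then both machines have an infinite run and no accepting run from $2^k$. Hence $\val^\pm(2^k)=1$. If $\C$ halts after $L$ steps, let $k=3L+3$. Then $\M^+$ has an accepting run from $2^k$, and $\M^-$ has no infinite one. Lemma~\ref{lem:audit} gives $\val^-(2^k)<1<\val^+(2^k)$.\qed

\subsubsection*{Proof of Thm.~\ref{thm:threshold} (Threshold Theorem).}
We compute $K$, $G$, and $F$ at the integers and then sum up.

\medskip\noindent\underline{1. The functions $K$ and $G$.}
We have
\[
K(\lambda)=\sum_{k\geq0}8^{-k}(2^k-\lambda)_+,\qquad G(\lambda)=\sum_{k\geq0}8^{-k}\sum_{j=2^k+1}^{2^{k+1}}(j-\lambda)_+.
\]
Indeed, both series are bounded on $[0,\infty)$. They satisfy \eqref{eq:K} and \eqref{eq:G} because $\frac14(j-\frac\lambda2)_+=\frac18(2j-\lambda)_+$ and $\frac14(j-\frac{\lambda+1}2)_+=\frac18(2j-1-\lambda)_+$. In particular,
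\[
\textstyle K(2^k)=\sum_{i>k}(4^{-i}-2^k8^{-i})=(\frac13-\frac17)\,4^{-k}=\frac4{21}\,4^{-k}.
\]
The function $K$ is affine between consecutive powers of $2$, and $\lambda^{-2}$ is convex. Hence $K(n)\geq\frac4{21}n^{-2}$ for all $n\geq1$. Moreover, for integers $n\geq1$ the series shows
\[
K(n-1)+K(n+1)-2K(n)=\begin{cases}8^{-k}&\text{if }n=2^k,\\0&\text{if $n$ is not a power of }2.\end{cases}
\]

\noindent\underline{2. The function $F$.}
If $n$ is not a power of $2$, then the second alternative for $F(n-1)$ equals $2K(n)+\frac4{21}n^{-2}\val(n)$. By Lemma~\ref{lem:sim} this is at most $3K(n)$. So $F(n-1)=3K(n)$. For $n=2^k$ we obtain
\[
F(n-1)=3K(n)+\gamma_k,\qquad\text{where }\gamma_k=\bigl(8^{-k}+\tfrac4{21}\,4^{-k}\,(\val(2^k)-1)\bigr)_+.
\]
Observe that $\gamma_k-8^{-k}$ has the same sign as $\val(2^k)-1$.

\medskip\noindent\underline{3. The sum.}
Write $\overline f=\sum_{n\geq1}2^{-n}f(n)$. Since $S$ grows at most linearly, unfolding \eqref{eq:S} gives
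\begin{equation}\label{eq:sum}
S(0)=\sum_{n\geq1}2^{-n}\bigl(2F(n-1)+G(n)\bigr)=6\overline K+\overline G+2\sum_{k\geq0}2^{-2^k}\gamma_k.
\end{equation}
For integers $j\geq1$ we have $\sum_{n\geq1}2^{-n}(j-n)_+=j-2+2^{1-j}$. Therefore,
\begin{align*}
\overline K&=\sum_{k\geq0}8^{-k}\bigl(2^k-2+2\cdot2^{-2^k}\bigr)=\tfrac43-\tfrac{16}7+2\theta=-\tfrac{20}{21}+2\theta,\\
\overline G&=\sum_{k\geq0}8^{-k}\Bigl(\tfrac32(4^k-2^k)+2\cdot2^{-2^k}-2\cdot2^{-2^{k+1}}\Bigr)\\
&=1+2\theta-16\,(\theta-\tfrac12)=9-14\theta.
\end{align*}
Thus $6\overline K+\overline G=\frac{23}7-2\theta$, and \eqref{eq:sum} becomes
\[
S(0)=\tfrac{23}7+2\sum_{k\geq0}2^{-2^k}\bigl(\gamma_k-8^{-k}\bigr).
\]
The claim now follows from Step~2 and Lemma~\ref{lem:sim}.\qed

\subsubsection*{Proof of Thm.~\ref{thm:cost} (Undecidability of Expected Costs).}
Apply Thm.~\ref{thm:real} with $\sigma=\frac{23}7$ to the Bellman systems of Thm.~\ref{thm:threshold}. For $\M^+$, the resulting cost systems satisfy $W^{\max}_{\tS}(0)>\tau$ and $W^{\min}_{\tS}(0)<\tau$, respectively, iff $\C$ halts. For $\M^-$, they satisfy $W^{\max}_{\tS}(0)\geq\tau$ and $W^{\min}_{\tS}(0)\leq\tau$, respectively, iff $\C$ does not halt.\qed

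\subsubsection*{Proof of Thm.~\ref{thm:crit} (Criticality Criterion).}
A \emph{$\tZ$-step} is a step with the redex $\tZ(\ok)$. Let $\R^\circ$ result from $\R$ by replacing \eqref{eq:Z} with $\tZ(\ok)\to\ok$. So $\R$ and $\R^\circ$ differ only in their $\tZ$-steps. Let $N$ be the number of $\tZ$-steps on the random path. Let $m=W^{\opt}_{\tS}(0)/\tau$, where $\opt=\max$ in (a) and $\opt=\min$ in (b).

\medskip\noindent\underline{1. The system $\R^\circ$.}
On terms over the signature of $\R_0$, the system $\R^\circ$ simulates each step of $\R_0$ by a bounded number of steps. For a rule of cost $c$, the expected number of $\tZ$-steps among them is $2c/\tau$. The only additional information available to a strategy consists of the coin tosses of the first rule in \eqref{eq:pay}. By sampling these in advance, one sees that a maximal $\R^\circ$-RST induces a mixture of maximal $\R_0$-RSTs. Conversely, every maximal $\R_0$-RST can be simulated by ignoring these tosses.

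This has two consequences. First, $\R^\circ$ is tame. (A term with new symbols is evaluated symbol by symbol, and a redex with a new root symbol rewrites in one step to a term over the old signature.) Second, the optimum of $\E[N]$ over the maximal $\R^\circ$-RSTs with root $\tS(\ok)$ is $2m$, and it is attained by some RST $\mathfrak T$. Note also that in $\R^\circ$, every strategy evaluates $\ctch(\tS(\ok))$ to $\ok$ almost surely.

\medskip\noindent\underline{2. The strategy that repeats $\mathfrak T$.}
Evaluate $\tZ(\ok)$ with $\R$ as follows. Whenever \eqref{eq:Z} creates a subterm $\tS(\ok)$, follow a fresh copy of $\mathfrak T$ for it. When this copy performs a $\tZ$-step, evaluate that redex recursively. If this evaluation ends, then its result is $\ok$, and the copy of $\mathfrak T$ resumes.

Sample in advance, independently for every potential call of $\tZ$, the coin of \eqref{eq:Z} and a path of $\mathfrak T$. This defines a Galton--Watson tree in which a node has no children with probability $\frac12$, and otherwise has $N$ children. So the mean number of children is $m$. The evaluation is the depth-first traversal of this tree. Almost surely, it is finite iff the tree is finite, and its length is at least the size of the tree.

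If $m>1$, then the evaluation is infinite with positive probability. If $m\geq1$, then its expected length is at least $\sum_{k\geq0}m^k=\infty$. This proves the negative claims of (a). If $m\leq1$, then the evaluation is almost surely finite. In that case, we can evaluate any term by an arbitrary $\R^\circ$-strategy and use the strategy above for each of its (almost surely finitely many) $\tZ$-steps. So $\R$ is weakly AST, which is the first claim of (b).

\medskip\noindent\underline{3. AST in (a) for $m\leq1$.}
Let $H(t)$ be the supremum of $\E[N]$ over the maximal $\R^\circ$-RSTs with root $t$. It is finite by Step~1. For every context $C$ we have
\[
H(C[\tZ(\ok)])=1+H(C[\ok]),\qquad H(C[\ctch(\tS(\ok))])=2m+H(C[\ok]).
\]
So a $\tZ$-step of $\R$ changes $H$ by $-1$ or by $2m-1$, each with probability $\frac12$. Its expected change is $m-1\leq0$. Any other step is also an $\R^\circ$-step, and by the definition of $H$ it does not increase $H$ in expectation.

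Thus, on the random path of any $\R$-RST, $H$ is a non-negative supermartingale and converges almost surely. Almost surely, a path with infinitely many $\tZ$-steps has infinitely many changes by $-1$, which prevents convergence. So there are almost surely only finitely many $\tZ$-steps. Now take any node of the RST and cut every path below it just before its first $\tZ$-step. The result is an $\R^\circ$-RST, whose infinite paths have probability $0$. There are only countably many nodes, so the infinite paths with finitely many $\tZ$-steps have probability $0$, too. Hence $\R$ is AST.

\medskip\noindent\underline{4. SAST in (a) for $m<1$.}
Let $T(t)$ be the supremum of the expected path length over the maximal $\R^\circ$-RSTs with root $t$, and let $T_0=T(\ctch(\tS(\ok)))$. As in Step~3, a $\tZ$-step of $\R$ changes $T$ by $T_0/2-1$ in expectation. Every other step decreases $T$ by at least $1$ in expectation. So $T+\frac{T_0}{1-m}H$ decreases by at least $1$ in expectation in every step of $\R$. Hence $\R$ is SAST, and thus also PAST. This completes the proof of (a).

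\medskip\noindent\underline{5. The case $m>1$ in (b).}
For $0<x<1$, let $U(t)$ be the supremum of $\E[x^N]$ over the maximal $\R^\circ$-RSTs with root $t$. For the root $\tS(\ok)$, Step~1 gives $\E[N]\geq2m$ and $\E[N^2]\leq Q$ for a constant $Q$. As $x^N\leq1-(1-x)N+\frac12(1-x)^2N^2$, we get
\[
U(\tS(\ok))\leq1-2m(1-x)+\tfrac12Q(1-x)^2.
\]
Since $m>1$, we can fix $x<1$ such that $U(\tS(\ok))\leq2x-1$. For every context $C$,
\[
U(C[\tZ(\ok)])=x\cdot U(C[\ok]),\qquad U(C[\ctch(\tS(\ok))])=U(\tS(\ok))\cdot U(C[\ok]).
\]
So a $\tZ$-step of $\R$ does not increase $U$ in expectation. By the definition of $U$, neither does any other step. We have $U\geq0$, and $U=1$ on normal forms. Hence, every $\R$-RST with root $\tZ(\ok)$ reaches a normal form with probability at most $U(\tZ(\ok))=x$.\qed

\subsubsection*{Proof of Thm.~\ref{thm:main} (Undecidability of Termination).}
Given $\C$, we take one of the two Bellman systems of Thm.~\ref{thm:threshold}, realize it by Thm.~\ref{thm:real} with $\sigma=\frac{23}7$, and form the recursive closure $\R$. All these steps are effective, and Thm.~\ref{thm:crit} applies.
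\begin{enumerate}
\item[(a)] Take $\M^+$ and $\opt=\max$. Then $\R$ is AST iff $\sigma^+\leq\frac{23}7$, i.e., iff $\C$ does not halt.
\item[(b)] Take $\M^-$ and $\opt=\max$. As $\sigma^-\leq\frac{23}7$, the system $\R$ is always AST. It is PAST iff it is SAST iff $\sigma^-<\frac{23}7$, i.e., iff $\C$ halts.
\item[(c)] Take $\M^-$ and $\opt=\min$. Then $\R$ is weakly AST iff $\sigma^-\geq\frac{23}7$, i.e., iff $\C$ does not halt.\qed
\end{enumerate}

\subsubsection*{Proof of Cor.~\ref{cor:rmdp} and Cor.~\ref{cor:adp}.}
View the PTRSs from (a) and (c) above as two-exit RMDPs that start in $\tZ(\ok)$. This term can only terminate at the exit $\ok$, so it does not matter whether an exit is prescribed. By Thm.~\ref{thm:crit}, the minimal termination probability in (a) and the maximal one in (c) equal $1$ iff $\C$ does not halt. The claim for one exit is Thm.~\ref{thm:cost}, via the translation in Sect.~\ref{sec:boolean}. Randomized strategies are mixtures of deterministic ones, so allowing them changes none of these values.

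Finally, by Thm.~\ref{thm:main}, neither the iAST nor the non-PAST single-catch Boolean PTRSs form a recursively enumerable set. So a sound proof system with recursively enumerable theorems misses some of them.\qed

\end{document}
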